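\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\fp}{\,\mathrm{f.p.}\!}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Appendix}[1]{\refstepcounter{section}\section*{Appendix \thesection: #1}}

\begin{document}

\centerline{\LARGE The Static Potential in Holographic QCD}
\vskip .4cm
\centerline{\LARGE with Localized Flavors, at All Distances}
\vskip 1.2cm
\hrule
\vskip 2ex
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\medskip

We compute the classical static potential in the Sakai-Sugimoto model with localized D8 branes, to first order in the backreaction parameter $\e=\lambda_4^2N_f/(36\pi^2N_c)$ and at any separation. For this purpose we construct the first order background on the whole cigar, without smearing and without a cut-off on the flavor effects. For long strings the expansion in $\e$ is not uniform, and we resum it. The branes attract the string and capture it at the finite length
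$L_p\simeq M_{KK}^{-1}\big[\log(108\sqrt3/\e^2)-\pi/(2\sqrt3)\big]$.
At $L_p$ the exponential corrections terminate in a second order transition, and beyond it the potential is exactly linear. For short strings the flavor correction starts at order $L^4$, and we prove that at fixed five-dimensional coupling and compactification radius it increases the force. As a check, our string tension agrees with the one known from the smeared model.

\vskip 2ex
\hrule

\section{Introduction}

The energy of two infinitely heavy color sources, read off from a rectangular Wilson loop, is the most direct measure of confinement. In a pure gauge theory it behaves at large separation as
\be
E={\rm const.}+\s L-\frac{\pi}{12L}+\cdots ,
\ee
where the $1/L$ term is the Casimir energy of the flux tube \cite{Luscher}. Light quarks change the tension, modify the approach to the linear regime \cite{Alpha} and eventually allow the tube to break. At large $N_c$ these effects begin at order $N_f/N_c$.

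In a holographic theory the potential is the energy of a string hanging from the boundary \cite{Mald,Rey}. Witten's background \cite{Witten}, made of D4 branes on a circle of radius $\rho=1/M_{KK}$, gives a linear potential \cite{BISY} with exponentially small classical corrections \cite{KSS}. Massless quarks are added through D8 and anti-D8 branes at antipodal points of the circle \cite{SS}, which defines the Witten-Sakai-Sugimoto (WSS) model. They affect the classical potential through their backreaction.

Burrington, Kaplunovsky and Sonnenschein \cite{BKS} derived and separated the linearized equations for localized branes. They solved them in the extremal background, and expanded the solution around the tip of the cigar in the confining one. Giataganas and Irges \cite{GI} used this local expansion, switched off by hand away from the tip, to study the static potential. For long strings they found exponential flavor corrections and an unchanged tension, and they left open whether the geometry contains a string breaking scale. Later Bigazzi and Cotrone \cite{BC} obtained a global first order solution by smearing the branes over the circle, and found that the tension does change. To our knowledge the potential has not been computed in a global solution with localized branes.

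In this paper we construct that solution and obtain three results. The first is \eq{master}, which gives the potential to first order in $\e=\lambda_4^2N_f/(36\pi^2N_c)$ at every fixed $L$. The second and main one concerns the long strings considered in \cite{GI}. For $L\gg\rho$ and $\e\ll1$ we find the force
\be\label{main}
F(L)\simeq\s_f\Big[1+K\big(e^{-L/\rho}-e^{-L_p/\rho}\big)_+\Big],\qquad
L_p\simeq\rho\log\frac{18K}{\e^2},\qquad K=6\sqrt3\,e^{-\frac{\pi}{2\sqrt3}},
\ee
where $(x)_+=\max(x,0)$ and $\s_f$ is the flavored tension. The precise statement, with error terms, is in Eqs.~(\ref{force}) and (\ref{Lp}). The flavors therefore remove the exponential tail completely beyond a finite length, an effect that no finite order of the expansion at fixed $L$ can show. The third result is that at short distances the flavor correction is of order $L^4$, with a strictly positive coefficient.

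The mechanism behind \eq{main} is that the string comes to lie on the D8 branes. A string lying on a wall is familiar from hard wall models \cite{BBF}, where the wall is put in by hand. Strings that move towards localized flavor branes have been found numerically in quiver backgrounds \cite{GFN}, and transitions in the potential caused by smeared massive flavors were found in \cite{BCNP}. Here the wall is generated by the massless quarks, and its strength and the critical length are computed.

Section 2 constructs the background and section 3 derives the potential for long and short strings. Section 4 compares the results with \cite{GI} and \cite{BC}, and section 5 discusses their meaning and their limits. Two appendices contain the supporting derivations.

\section{The general setup}

\subsection{The Witten background and the flavor source}

The unflavored string frame solution is
\begin{gather}
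ds^2=\Big(\frac uR\Big)^{3/2}\big(dx_{1,3}^2+f\,dx_4^2\big)+\Big(\frac Ru\Big)^{3/2}\Big(\frac{du^2}{f}+u^2d\Omega_4^2\Big),\nonumber\\
e^\phi=g_s\Big(\frac uR\Big)^{3/4},\qquad f=1-\frac{u_k^3}{u^3},\qquad R^3=\pi g_sN_cl_s^3,\qquad \rho=\frac{2R^{3/2}}{3u_k^{1/2}},
\end{gather}
with $N_c$ units of $F_4$ flux on the sphere. The 't Hooft couplings are $\lambda_5=4\pi^2g_sl_sN_c=2\pi\rho\lambda_4$, and the tension is $\s_0=2\lambda_4/(27\pi\rho^2)$. We set $\theta=x_4/\rho$. The flavor branes lie along the diameter $\theta=0,\pi$ of the cigar, and the relevant action is \cite{BKS}
\be\label{S10}
2\kappa_{10}^2S=\int\!\sqrt{-g}\Big[e^{-2\phi}\big(\mathcal R+4(\partial\phi)^2\big)-\tfrac12|F_4|^2-\tfrac12M^2\Big]-\frac{N_f}{2\pi l_s}\int_{\rm D8}\!\!\sqrt{-g_9}\,e^{-\phi}.
\ee
The Romans mass is $M=\pm N_f/(4\pi l_s)$ on the two sides of the branes. The expansion parameter is
\be
\e:=q_fu_k=\frac{\lambda_4^2}{36\pi^2}\frac{N_f}{N_c},\qquad q_f=\frac{g_sN_f}{4\pi l_s}.
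\ee

The $M^2$ term is of order $\e^2$. Without it the bulk action is the circle reduction of eleven-dimensional supergravity, which suggests a convenient choice of variables. We measure $x^\mu$ in units of $3\rho$ and write a metric with Poincar\'e and $SO(5)$ symmetry as
\begin{gather}
ds^2=\ell^2e^{\omega}\Big[e^{-8c/5}\big(\Sigma^2e^{-2\chi/5}dx_{1,3}^2+\gamma_{ij}dy^idy^j\big)+\tfrac14e^{2c}d\Omega_4^2\Big],\nonumber\\
e^\phi=g_s\Big(\frac{u_k}{R}\Big)^{3/4}e^{3\omega/2},\qquad e^\omega=\Sigma\,e^{4(\chi-c)/5},\qquad \ell^2=4R^{3/2}u_k^{1/2}=\tfrac43\lambda_4l_s^2 .\label{ansatz}
\end{gather}
The square bracket plus $e^{2\omega}dx_{11}^2$ is the eleven-dimensional metric. The functions $\Sigma,\chi,c$ and the metric $\gamma$ depend on the two coordinates of the cigar. The unflavored solution has $\chi=c=0$, $\Sigma=r:=\sqrt{u/u_k}$ and
\be\label{cigar}
\gamma=\frac{dr^2}{r^2f}+\frac{r^2f}{9}\,d\theta^2,\qquad f=1-r^{-6}.
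\ee
We denote by $s$ the proper distance from the tip in this metric, so that $r^3=\cosh3s$.

Reducing on the sphere and on the five flat directions, \eq{S10} becomes proportional to
\begin{align}
I=\int\! d^2y\sqrt\gamma\,\Big\{&\Sigma^5\mathcal R_\gamma+20\Sigma^3(\partial\Sigma)^2
+\Sigma^5\Big[-\tfrac45(\partial\chi)^2-\tfrac{36}5(\partial c)^2\nonumber\\
&+48e^{-18c/5}-18e^{-48c/5}\Big]\Big\}-4\e\int_{\rm D8}\!dl\;\Sigma^7e^{(8\chi-12c)/5}.\label{S2}
\end{align}
The coefficient of the last term is $N_f\,\ell\,g_s(u_k/R)^{3/4}/(2\pi l_s)=4\e$. The potential expands as $30-\frac{36}{5}\cdot72\,c^2+\cdots$, so at first order the scalars decouple from each other and from $(\Sigma,\gamma)$.

Let $y$ be the proper distance from the branes and $n_i$ their unit normal. Varying $\gamma$ and eliminating the trace gives
\be\label{hess}
\nabla_i\nabla_j\Sigma=\gamma_{ij}\Big[3\Sigma-\frac{2(\partial\Sigma)^2}{\Sigma}\Big]-\frac{2\e}{5}\,\Sigma^3n_in_j\,\delta(y).
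\ee
With $\chi=\e\psi_6$ and $c=-\e\psi_{12}/6$, the scalar equations on the metric (\ref{cigar}) are
\be\label{scalars}
\big[r^{-5}\nabla^i\,r^5\nabla_i-\Delta(\Delta-6)\big]\psi_\Delta=4r^2\delta(y),\qquad\Delta=6,12 .
\ee
The separation of the linearized system is due to \cite{BKS}. In the present form we can impose global boundary conditions on it.

\subsection{The backreaction on the whole cigar}

We look for solutions that are smooth away from the branes and symmetric under reflection through them, with $M\to-M$. This symmetry also solves the embedding equation.

We keep $\lambda_5$ and $\rho$ fixed and turn on no other source. This needs a definition, because near the branes the perturbation grows like $\e r^2$, and the expansion holds there only for $\e r^2\ll1$ \cite{BKS}. In the length of the circle and in the Fourier modes of $\psi_\Delta$, the growth produces only odd powers of $r$, while sources multiply even powers. We can therefore use minimal subtraction: the $r$-independent part of the length of the circle is $2\pi\rho$, and the Fourier modes of $\psi_\Delta$ contain no $r^{\Delta-6}$ term. The symbol f.p.\ denotes the corresponding finite part of an integral, in which pure powers of the cut-off are dropped.

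\paragraph{The metric.} \eq{hess} can be integrated by Birkhoff's theorem, as in brane cosmology \cite{BCG}. Away from the branes it says that $\epsilon^{ij}\partial_j\Sigma$ is a Killing vector and that $\Sigma^4[\Sigma^2-(\partial\Sigma)^2]$ is a constant $\Sigma_0^6$. Hence
\be
\gamma=\frac{d\Sigma^2}{\Sigma^2-\Sigma_0^6\Sigma^{-4}}+\big(\Sigma^2-\Sigma_0^6\Sigma^{-4}\big)d\tau^2 .
\ee
The delta function gives $n\cdot\partial\Sigma=-\e\Sigma^3/5$, with $n$ pointing away from the branes. Since $\Sigma$ decreases in that direction, each half of the space contains the minimum $\Sigma=\Sigma_0$ in its interior. Smoothness there requires $\tau=\theta/(3\Sigma_0)$ with $\theta\sim\theta+2\pi$. Each half is thus a piece of the cigar (\ref{cigar}) with $\Sigma=\Sigma_0r$, cut along a curve close to the diameter. The full space is this piece glued to its mirror image. From now on $r,s,\theta$ are the coordinates on one half.

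Let $z$ be the length along the diameter and $\xi(z)$ the displacement of the cut towards $\theta=\pi/2$. The Hessian of $\Sigma$ is proportional to $\gamma$, so to first order the junction condition reads\footnote{The equation obtained by varying $\Sigma$ follows from \eq{hess} by the Bianchi identity. On the branes it requires $\xi''-\xi\Sigma_{zzz}/\Sigma_z=3\e\Sigma^2/5$, which is the $z$ derivative of \eq{xi}.}
\be\label{xi}
\xi'\,\Sigma_z-\xi\,\Sigma_{zz}=\frac\e5\,\Sigma^3,\qquad \Sigma=(\cosh3z)^{1/3}.
\ee
The homogeneous solution $\Sigma_z$ is a rotation. Up to this rotation the smooth solution is even in $z$, and has
\be\label{cut}
\xi(0)=-\frac{\e}{15},\qquad
\tau_{\rm D8}(r)=\frac{\xi}{r\sqrt f}=\frac\e5\fp\int_1^r\frac{dr}{f^{3/2}}=\frac{\e r}{5}-\frac{4\beta\e}{15}+\cO(r^{-5}).
\ee
Here we used $\fp\int_1^\infty f^{-3/2}dr=\frac16B(-\frac16,-\frac12)=-\frac43\beta$, with
\be
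\beta:=\frac{\sqrt\pi\,\Gamma(5/6)}{\Gamma(1/3)}\simeq0.7468 .
\ee
The half circle has length $\pi/(3\Sigma_0)-2\tau_{\rm D8}$, and its finite part must equal $\pi/3$. This fixes the last constant,
\be\label{Sigma0}
\Sigma_0=1+\frac{8\beta}{5\pi}\,\e .
\ee

\paragraph{The scalars.} The Fourier modes $\psi_\Delta^{(n)}(r)e^{in\theta}$ are sourced only for even $n$, and obey
\be\label{modes}
\frac1{r^5}\partial_r\big(r^7f\,\partial_r\psi_\Delta^{(n)}\big)-\Big[\frac{9n^2}{r^2f}+\Delta(\Delta-6)\Big]\psi_\Delta^{(n)}=\frac{12}{\pi}\frac{r}{\sqrt f}.
\ee
The operator is even in $r$ and the source is odd, which is the property used above. Let $R_n$ be the homogeneous solution regular at the tip, and $N_n\sim r^{-\Delta}$ the decaying one. They are independent, because the potential in \eq{modes} is non-negative and so there is no regular decaying solution. For the same reason our boundary conditions determine $\psi_\Delta$ uniquely. In terms of the Green's function
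\be
\cG_\Delta(p,p')=\frac{3}{2\pi}\sum_{n\in\mathbb Z}\frac{R_n(r_<)N_n(r_>)}{r^7f\,(R_n'N_n-R_nN_n')}\,e^{in(\theta-\theta')}
\ee
the solution is
\be\label{psi}
\psi_\Delta(p)=-4\sum_{\theta'=0,\pi}\fp\int_1^\infty dr'\,\frac{r'^6}{\sqrt{f(r')}}\;\cG_\Delta(p,p').
\ee

At large $r'$ the Green's function is $r'^{-\Delta}$ times a series in $r'^{-2}$. The integral therefore converges for $\Delta=12$. For $\Delta=6$ it needs one subtraction, linear in the cut-off, which is a homogeneous solution sourced at the ends of the branes. Along any ray $\theta\neq0,\pi$ one has $\psi_\Delta=\cO(r^{-\Delta})$, and in particular
\be\label{vdef}
\psi_6=\frac{v(\theta)}{r^6}+\cO(r^{-8}).
\ee
So the flavor perturbation decays by itself along the Wilson loop. On each half $\psi_\Delta$ is smooth up to the cut, with normal derivative $2r^2$. Its values at the tip are computed in Appendix B:
\be\label{tip}
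\psi_6^{\rm tip}=-\frac{8\beta D}{7\pi},\qquad\psi_{12}^{\rm tip}=-\frac{8\beta(D+2)}{13\pi},\qquad
D:=\frac{\pi}{2\sqrt3}+\frac12\log\frac{27}{16}-\frac32\simeq-0.3315 .
\ee
Eqs.~(\ref{cut}), (\ref{Sigma0}) and (\ref{psi}) determine the first order background with no free constants.

\section{The static potential with localized flavors}

We place both heavy quarks at the same angle $\theta_Q\in(0,\pi)$ and at the same point of $S^4$. Unless $\rho$ is written explicitly, lengths are in units of $3\rho$ and energies in units of $3\rho\s_0$. By \eq{ansatz}, a static string at constant $\theta$ has Nambu-Goto energy
\be\label{hk}
E=\int\!\sqrt{h^2dx^2+k^2ds^2},\qquad
h=\Sigma_0^3r^3e^{\frac{2\e}5(\psi_6+\psi_{12})},\qquad
k=\Sigma_0^2r^2e^{\frac\e5(3\psi_6+2\psi_{12})} .
\ee
Without flavors, the string with turning point $r_0$ has
\be\label{L0}
L=\frac{B_0}{3r_0}\,{}_2F_1\big(\tfrac12,\tfrac23;\tfrac76;r_0^{-6}\big),\qquad F_0=\frac{dE_0}{dL}=r_0^3,\qquad B_0:=B\big(\tfrac23,\tfrac12\big).
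\ee

At fixed $L$, the first order change of the energy is the variation of \eq{hk} evaluated on this string. The factor $\Sigma_0$ acts as a rescaling. For the rest we use $k\,ds=r\,dr/\sqrt f$ and the fact that, with $t=(r_0/r)^6$, the variation of the integrand is $k\,ds\,[t\,\delta\log h+(1-t)\,\delta\log k]/\sqrt{1-t}$. Up to an $L$-independent constant we obtain
\be\label{master}
E(L)=\Sigma_0^2E_0(\Sigma_0L)+\frac{2\e}{5}\int_{r_0}^\infty\frac{r\,dr}{\sqrt f}\;
\frac{(3-t)\,\psi_6(r,\theta_Q)+2\psi_{12}(r,\theta_Q)}{\sqrt{1-t}}+\cO(\e^2),
\ee
where $r_0(L)$ is given by \eq{L0}. The integral converges, and this is the complete first order potential. At large $L$ its slope is the value of $h$ at the tip,
\be\label{tension}
\frac{\s_f}{\s_0}=1+\frac{24\beta}{5\pi}\e+\frac{2\e}5\big(\psi_6^{\rm tip}+\psi_{12}^{\rm tip}\big)
=1+\frac{8\beta}{91\pi}\Big(61-\frac{4\pi}{\sqrt3}-4\log\frac{27}{16}\Big)\e\simeq1+1.079\,\e .
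\ee
However, the $\cO(\e^2)$ error in \eq{master} competes with the exponential tail of $E_0$ when $L$ is large. We treat this regime next.

\subsection{Long strings}

As in \cite{GI} we take $\theta_Q=\pi/2$ and consider strings that stay on this ray, which is consistent by the symmetry $z\to-z$. The ray passes through $s=0$ and meets the branes at $s_D=\xi(0)=-\e/15$. Since $\partial_s\psi_\Delta=2$ at $s=0$, we have near the tip
\be
\log h={\rm const.}+\frac92s^2+\frac{8\e}5s+\cdots .
\ee
In terms of the distance $y=s-s_D$ from the branes, and including the mirror half and the $z$ direction, this becomes
\be\label{kink}
\log\frac{h}{\s_f}=\e|y|+\frac92(y^2+z^2)+\cdots .
\ee
The slope $-\frac9{15}\e+\frac85\e=\e$ agrees with the flat D8 solution, in which $-g_{00}\simeq1+\frac12|M|e^\phi\ell|y|$ \cite{PW}. The energy per unit length has a V-shaped minimum on the branes. It increases along the whole ray when $\e$ is small, because $\partial_s\log h=3\tanh3s+\cO(\e)$ uniformly.

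A string with turning point $s_0\geq s_D$ has force and length
\be\label{quad}
F=h(s_0),\qquad L(s_0)=2\int_{s_0}^\infty ds\,\frac kh\,\frac{h(s_0)}{\sqrt{h^2-h(s_0)^2}} .
\ee
Without flavors $h'$ vanishes at the bottom, and $L$ diverges as the string approaches it. Now $h'(s_D)>0$, so the integral converges at $s_0=s_D$ and defines a finite length $L_p:=L(s_D)$. We show in Appendix A that \eq{quad} gives the string of least energy for $L\leq L_p$. For $L\geq L_p$ the string of least energy consists of the two halves of the critical string, joined by a straight segment that lies on the branes. Therefore
\be\label{linear}
E(L)=E(L_p)+\s_f\,(L-L_p)\qquad\text{for all }L\geq L_p,
\ee
with $\s_f=h(s_D)$. We call such a string pinned.

To compute $L_p$ we continue $h$ and $k$ smoothly past the cut. The continued $h$ has a nondegenerate minimum $h_*$ at $s_*=s_D-\e/9+\cO(\e^2)$. We define a smooth coordinate $Z$ and a function $\cU$ by
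\be
h=h_*\sqrt{1+Z^2},\qquad\cU(Z)=\frac kh\frac{ds}{dZ}.
\ee
Without flavors $Z=\sinh3s$ and $\cU=\frac13(1+Z^2)^{-2/3}$. With flavors the branes sit at
\be\label{ZD}
Z_D=\frac\e3\,\big(1+\cO(\e)\big).
\ee
The length becomes
\be\label{LZ}
L=2\sqrt{1+Z_0^2}\int_{Z_0}^\infty\frac{\cU(Z)\,dZ}{\sqrt{Z^2-Z_0^2}},\qquad Z_0\geq Z_D .
\ee
For small $Z_0$ we find in Appendix A, uniformly in $\e$,
\be\label{asym}
mL=\log\frac{2K_f}{Z_0^2}+\cO(Z_0^2\log Z_0),\qquad
Z_0\frac{d(mL)}{dZ_0}=-2+\cO(Z_0^2\log Z_0),
\ee
where
\be\label{mK}
m=\frac1{\cU(0)},\qquad K_f=2\exp\Big(2\int_0^\infty\frac{dZ}{Z}\Big[\frac{\cU(Z)}{\cU(0)}-\Theta(1-Z)\Big]\Big).
\ee
At $\e=0$ we have $m=1/\rho$, and the exponent in $K_f$ is $\Psi(1)-\Psi(\frac23)=\frac32\log3-\frac{\pi}{2\sqrt3}$, with $\Psi$ the digamma function. Thus
\be
m=\frac{1+\cO(\e)}{\rho},\qquad K_f=K\big(1+\cO(\e)\big),\qquad K=6\sqrt3\,e^{-\frac{\pi}{2\sqrt3}}\simeq4.196 .
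\ee
The first order shift of $m$ is given in \eq{mshift}.

Since $F=h_*\sqrt{1+Z_0^2}$, \eq{asym} gives $dF/dL=-mh_*K_fe^{-mL}\,[1+\cO(Le^{-mL})]$ for $L<L_p$. We integrate this down from $L_p$, where $F=\s_f=h_*(1+\cO(\e^2))$, and combine the result with \eq{linear}:
\be\label{force}
F(L)-\s_f=\s_fK_f\big(e^{-mL}-e^{-mL_p}\big)_+\Big[1+\cO\big(Le^{-mL}\big)\Big].
\ee
Setting $Z_0=Z_D$ in \eq{asym} gives $K_fe^{-mL_p}=\frac{\e^2}{18}(1+\cO(\e))$, that is
\be\label{Lp}
\frac{L_p}{\rho}=\log\frac{108\sqrt3}{\e^2}-\frac{\pi}{2\sqrt3}+\cO(\e\log\e).
\ee
The energy and the force are continuous at $L_p$, while $dF/dL$ jumps from $-\s_0\e^2/(18\rho)$ to zero, to leading order. The transition is of second order. As $\e\to0$ at fixed $L-L_p$, the flavors multiply the exponential tail by a screening factor with no free parameters,
\be\label{screen}
\frac{F(L)-\s_f}{F_0(L)-\s_0}\;\longrightarrow\;\Big(1-e^{-(L_p-L)/\rho}\Big)_+ .
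\ee

One may ask why a term of order $\e^2$ in \eq{force} can be trusted in a first order background. We assume, as any perturbative treatment does, that the higher orders of the background are smooth on each side of the branes and that they decay along the ray. They then change $\s_f$, $m$ and $K_f$ at order $\e^2$, and $Z_D$ at relative order $\e$. Since \eq{force} is a statement about the difference $F-\s_f$, it keeps its form, and Eqs.~(\ref{linear}), (\ref{Lp}) and (\ref{screen}) are unaffected. For the same reason these equations do not depend on the subtraction scheme of section 2.2, which only enters the $\cO(\e)$ shifts of $\s_f$, $m$ and $K_f$.

\subsection{Short strings}

We return to general $\theta_Q$. For large $r_0$, \eq{L0} gives $r_0\simeq B_0/(3L)$ and
\be
E_0={\rm const.}-\frac{B_0^3}{54L^2}+\frac{81L^4}{14B_0^3}+\cO(L^{10}).
\ee
The rescaling by $\Sigma_0$ leaves the five-dimensional Coulomb term invariant and multiplies the $L^4$ term by $\Sigma_0^6$. In the integral of \eq{master} we insert \eq{vdef} and use
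\be
\int_{r_0}^\infty\frac{dr}{r^5}\frac{3-t}{\sqrt{1-t}}=\frac{1}{6r_0^4}\int_0^1\frac{t^{-1/3}(3-t)}{\sqrt{1-t}}\,dt=\frac{17B_0}{42\,r_0^4}.
\ee
The first order flavor correction is therefore
\be\label{short}
\delta E={\rm const.}+\frac{27\,\e}{35B_0^3}\Big[17\,v(\theta_Q)+\frac{72\beta}{\pi}\Big]L^4+\cO(L^6).
\ee
There is no correction to the Coulomb coefficient and no $1/L$ term. In Appendix B we prove that $v(\theta_Q)>0$ for every $\theta_Q$. The power $L^4$ is thus exact, and at fixed $\lambda_5$ and $\rho$ the flavors increase the force at short distances.

The coefficient is elementary when the heavy quarks are at a distance $a\ll\rho$ from one stack. We can then decompactify the circle, which is the limit solved in \cite{BKS}. With $\zeta=1/r$ and $\tau=x_4/(3\rho)$ the solution is
\be
\psi_6=\frac{2|\tau|\,\zeta^6}{(\zeta^2+\tau^2)^{9/2}} .
\ee
Indeed, for $\tau>0$ it is proportional to the $\tau$ derivative of the homogeneous solution $\zeta^6(\zeta^2+\tau^2)^{-7/2}$. It has $\zeta\partial_\tau\psi_6=2r^2$ at $\tau=0^+$, and its Fourier transform contains no $\zeta^0$ term. Hence $v=2(3\rho/a)^8$, and in physical units
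\be
\delta E\simeq{\rm const.}+\frac{459}{280\,\pi^6B_0^3}\,\frac{N_f}{N_c}\,\frac{\lambda_5^3L^4}{a^8},\qquad L\ll a,\quad\sqrt\e\,\rho\ll a\ll\rho .
\ee

\section{Comparison with earlier results}

The near-tip metric used in \cite{GI} has the same slope as \eq{kink}. For a turning point at distance $y_0$ from the branes, \eq{asym} gives $L\simeq-2\rho\log(y_0+\e/9)+{\rm const}$. If we expand this in $\e$ and use $u_0-u_k\simeq3u_ky_0^2$, the first order term is
\be
-\frac{2\rho\,\e}{9y_0}=-\frac{4q_fR^{3/2}u_k}{9\sqrt3\,\sqrt{u_0-u_k}} .
\ee
This is exactly the flavor correction to the length found in \cite{GI}. We see that it is the first term of a series in $\e/y_0$, and that its divergence at $u_0\to u_k$ signals the need for resummation. After resummation the length stays finite. For the value $\e=0.15$ used in \cite{GI}, the leading terms of \eq{Lp} give $L_p\simeq8\rho$.

Our result confirms the absence of an $\e\,e^{-L/2\rho}$ term in the energy, noticed in \cite{GI}. It changes two other conclusions. The term of order $\e^2$ in the force is not a further exponential, but the constant that cuts off the tail in \eq{force}. Also, the tension is corrected at first order, by an amount that no expansion around the tip can determine.

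The tension provides an independent test of our background. Only the $\theta$-independent part of the source affects $h$ at the tip, so at first order the localized and smeared tensions must agree. The parameter of \cite{BC} is $\epsilon_f=3\e/\pi$, in terms of which \eq{tension} reads $\s_f/\s_0\simeq1+1.130\,\epsilon_f$. This matches the value $1+1.13\,\epsilon_f$ obtained in \cite{BC}, by a different method, when all constant terms at the boundary are set to zero. The agreement does not extend to the potential. In particular the smeared perturbation grows like $\e r$ along every ray, whereas the localized one decays, which is the origin of \eq{short}.

\section{Discussion and Conclusion}

We have obtained the first order static potential of the WSS model with localized flavors at all separations, and its resummation for long strings. The backreaction produces a new scale,
\be
L_p\simeq\frac{2}{M_{KK}}\log\frac{N_c}{\lambda_4^2N_f}+{\rm const.},
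\ee
at which the flux tube lands on the flavor branes and the potential becomes exactly linear.

This suggests an answer to the question raised in \cite{GI}, of whether the string breaks at $L\sim\rho$ or at a very large length. The two lengths describe different things. At $L\sim\rho$ a pair of heavy-light mesons becomes lighter than the connected string, which is metastable from then on. To decay it must still fluctuate far enough to touch the branes \cite{PSZ}, and the gap that it has to cross closes at $L_p$. Beyond the first scale, our $E(L)$ is the energy of this connected state.

Our treatment of the string is classical. The kink dominates for $y\lesssim\e$, which is a proper distance of order $\e\sqrt{\lambda_4}\,l_s$. We therefore expect the transition to be sharp for $\lambda_4^{-1/2}\ll\e\ll1$ and to be rounded by world-sheet fluctuations otherwise. In the same window, the splitting rate per unit length of the pinned string can be estimated as $\s_0N_fe^\phi\sim\s_0\e/\sqrt{\lambda_4}$, which is small compared with the pinning energy density $\s_0\e^2/18$. These are estimates, and we have not computed the quantum corrections. Realistic values of $N_f/N_c$ are outside this window.

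The classical potential contains no flavor correction to the L\"uscher term, since for $L>L_p$ it has no corrections at all. The Yukawa form considered in \cite{GI} is also excluded. The background is Poincar\'e invariant, so the two transverse modes of the string remain Goldstone bosons, as in the general analysis of \cite{AK}.

Some coefficients, namely $v(\theta)$ and the first order shifts of $m$ and $K_f$, are given as integrals of solutions of the linear equation (\ref{modes}). We have not evaluated them numerically, and the main result (\ref{main}) does not depend on them. It would be interesting to compute the rounding of the transition, and to extend the construction to non-antipodal branes, which do not pass through the tip.

\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\Appendix{Strings in a background with a kink}

\paragraph{The minimal string.} Let $h$ be increasing for $s\geq s_D$, with $h'(s_D)>0$. A curve that crosses the branes can be folded back without changing its energy, so we may assume $s\geq s_D$. For any constant $0\leq C\leq h$, the Cauchy-Schwarz inequality gives
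\be
\sqrt{h^2dx^2+k^2ds^2}\;\geq\;C\,|dx|+k\sqrt{1-C^2/h^2}\;|ds| .
\ee
Equality holds when $|dx/ds|=kC/(h\sqrt{h^2-C^2})$, and on horizontal segments with $h=C$. For a curve with lowest point $s_0$ we choose $C=h(s_0)$. With a common regulator at the boundary, this gives
\be
E\geq\mathcal E(s_0):=h(s_0)L+2\int_{s_0}^\infty ds\,k\sqrt{1-h(s_0)^2/h^2},\qquad
\mathcal E'(s_0)=h'(s_0)\,\big[L-L(s_0)\big],
\ee
with $L(s_0)$ as in \eq{quad}. We show below that $L(s_0)$ decreases from $L_p$ to zero. For $L\leq L_p$ the function $\mathcal E$ is then minimal where $L(s_0)=L$, and the U-shaped string saturates the bound. For $L\geq L_p$ it is minimal at $s_0=s_D$, and the pinned string saturates the bound. In both cases $dE/dL=h(s_0)$.

\paragraph{The expansion for small $Z_0$.} Let $g(Z)$ be twice continuously differentiable on $[0,\infty)$ and decay as a power. Then
\be\label{lemma}
\int_{Z_0}^\infty\frac{g\,dZ}{\sqrt{Z^2-Z_0^2}}=g(0)\log\frac2{Z_0}+\int_0^\infty\frac{dZ}{Z}\big[g-g(0)\Theta(1-Z)\big]+\cO(Z_0^2\log Z_0).
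\ee
To see this, write $g=g(0)+g'(0)Z+g_2(Z)$ for $Z<1$, with $g_2=\cO(Z^2)$. The first two terms integrate to $g(0)\,{\rm arccosh}(1/Z_0)$ and $g'(0)\sqrt{1-Z_0^2}$, and neither contains a term linear in $Z_0$. Replacing the square root by $Z$ costs $\cO(Z_0^2\log Z_0)$ in the integral of $g_2$, and $\cO(Z_0^2)$ in the region $Z>1$. Extending the $g_2$ integral down to zero costs $\cO(Z_0^2)$.

Taking $g=\cU$ gives the first relation in \eq{asym}. For the second, put $Z=Z_0\cosh w$ in \eq{LZ} and differentiate:
\be\label{dL}
Z_0\frac{dL}{dZ_0}=\frac{2Z_0^2}{\sqrt{1+Z_0^2}}\int_0^\infty\!dw\;\cU+2\sqrt{1+Z_0^2}\int_0^\infty\!dw\;Z\,\cU' .
\ee
\eq{lemma} with $g=Z\cU'$ shows that the last integral is $-\cU(0)+\cO(Z_0^2\log Z_0)$. The estimates are uniform in $\e$, because $\cU$ depends smoothly on it.

\paragraph{Monotonicity.} At $\e=0$, \eq{L0} shows that $Z_0\,dL/dZ_0$ is negative everywhere. It tends to $-2/3$ at small $Z_0$ and behaves as $-\frac19B_0Z_0^{-1/3}$ at large $Z_0$. It is therefore below $-C_1(1+Z_0)^{-1/3}$ for some $C_1>0$. Since $\psi_\Delta$ is smooth on the ray and decays along it, the flavors change $\cU$ by $\cO(\e)(1+Z)^{-4/3}$ and $\cU'$ by $\cO(\e)(1+Z)^{-7/3}$. By \eq{dL} they change $Z_0\,dL/dZ_0$ by $\cO(\e)(1+Z_0)^{-1/3}$. For small $\e$ this cannot reverse its sign.

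\Appendix{The two scalar modes}

\paragraph{Values at the tip.} With one point at the tip only $n=0$ contributes, and \eq{modes} reduces to Legendre's equation in $2r^6-1$. In terms of $q=r^{-6}$ one finds $\cG_\Delta=N^{(\Delta)}/(4\pi)$, where
\be
N^{(6)}=-\log(1-q),\qquad N^{(12)}=-\Big(\frac2q-1\Big)\log(1-q)-2 .
\ee
\eq{psi} becomes
\be
\psi_\Delta^{\rm tip}=-\frac1{3\pi}\fp\int_0^1dq\;q^{-13/6}(1-q)^{-1/2}N^{(\Delta)} .
\ee
The finite part is the analytic continuation in $p$ of the Beta integral and of
\be
\int_0^1dq\;q^{p-1}(1-q)^{-1/2}\log(1-q)=B(p,\tfrac12)\big[\Psi(\tfrac12)-\Psi(p+\tfrac12)\big].
\ee
For $p=-\frac76$ the two factors on the right are $-\frac{24}7\beta$ and $D$. For $p=-\frac{13}6$ they are $-\frac{240}{91}\beta$ and $D-\frac35$. The integrals are thus $\frac{24}7\beta D$ for $\Delta=6$ and $\frac{24}{13}\beta(D+2)$ for $\Delta=12$, which gives \eq{tip}.

\paragraph{The exponent.} From \eq{mK}, $m^2=(h/k)^2\,\partial_s^2\log h$ at $s=s_*$. Hence
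\be\label{m1}
m\rho=\Sigma_0-\frac\e5\,\psi_6^{\rm tip}+\frac{\e}{45}\,\partial_y^2(\psi_6+\psi_{12})^{\rm tip}+\cO(\e^2).
\ee
The field equation gives $(\partial_y^2+\partial_z^2)\psi_\Delta=\Delta(\Delta-6)\psi_\Delta$ at the tip. The difference of the two second derivatives comes from the mode $n=2$, which in the variable $\eta=3s$ obeys
\be\label{n2}
\Big[\partial_\eta^2+2\coth2\eta\;\partial_\eta-\frac{4\cosh^{4/3}\eta}{\sinh^2\eta}-\frac{\Delta(\Delta-6)}9\Big]\psi^{(2)}_\Delta=\frac4{3\pi}\frac{\cosh^{4/3}\eta}{\sinh\eta}.
\ee
Its regular solution is $-\frac{4}{9\pi}\eta+\alpha_\Delta\eta^2+\cO(\eta^3)$, and $(\partial_z^2-\partial_y^2)\psi_\Delta=72\alpha_\Delta$ at the tip.

Normalize the decaying homogeneous solution as $N_2\simeq\eta^{-2}$ for small $\eta$. Multiply \eq{n2} by $N_2\sinh\eta\cosh\eta$ and integrate by parts. The boundary term at infinity is an odd series in $r$ and has no finite part. The one at small $\eta$ is $-\frac{4}{3\pi\eta}+4\alpha_\Delta$. Therefore $\alpha_\Delta=-I_\Delta/(3\pi)$, with $I_\Delta:=\fp\int_0^\infty N_2\cosh^{7/3}\!\eta\;d\eta$, and \eq{m1} gives
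\be\label{mshift}
m\rho=1+\e\Big[\frac{8\beta}{5\pi}-\frac15\psi_6^{\rm tip}+\frac45\psi_{12}^{\rm tip}+\frac{4}{15\pi}\big(I_6+I_{12}\big)\Big]+\cO(\e^2).
\ee

\paragraph{Positivity of $v$.} Let $\mathcal K(p')=\lim_{r\to\infty}r^6\cG_6\big((r,\theta_Q),p'\big)>0$ be the bulk-to-boundary propagator on the unflavored cigar. Write $N=N^{(6)}=-\log f$ and $U=\mathcal K/N$. We first show that $U$ increases with $r$.

In the coordinates $\zeta=\int_r^\infty dr/(r^2f)$ and $\tau=\theta/3$, the equation for $\mathcal K$ becomes
\be\label{Ueq}
\big(\partial_\tau^2+\partial_\zeta^2+G\,\partial_\zeta\big)U=0,\qquad G=\partial_\zeta\log(r^5N^2)=\frac{12}{r^5N}-5rf .
\ee
The ratio $X=q/N$ is the logarithmic mean of $1$ and $f=1-q$, so $\sqrt f\leq X\leq1-q/2$. It follows that
\be
\frac{dG}{dr}=\frac{72X^2}{f}-60X-5-25q\;\geq\;7+5q\;>\;0,
\ee
that is $\partial_\zeta G<0$. The function $V=\partial_\zeta U$ satisfies $(\partial_\tau^2+\partial_\zeta^2+G\partial_\zeta+\partial_\zeta G)V=0$, where the last term is a multiplication. Hence $V$ has no positive interior maximum.

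Near the boundary $G=7/\zeta+\cO(\zeta^5)$ is odd in $\zeta$. \eq{Ueq} is then a smooth perturbation of the Laplace equation on $\mathbb R^8\times S^1$, with $\zeta$ the radius of $\mathbb R^8$, and $U$ is a Green's function with its pole at $(0,\tau_Q)$. Near the pole $U$ is asymptotic, together with its derivatives, to a positive multiple of $[\zeta^2+(\tau-\tau_Q)^2]^{-7/2}$. So $V\leq0$ on a small half circle around the pole, and $V=0$ on the rest of $\zeta=0$. At the tip $V\to0$, because $\mathcal K$ is smooth there and $N\simeq6\zeta$. The maximum principle gives $V\leq0$ everywhere, which means $\partial_rU\geq0$.

Now define $\Omega(r)=-\fp\int_r^\infty r^6f^{-1/2}N\,dr=r+\cO(r^{-5})$. This function is increasing, and $\Omega(1)=\frac\pi2\psi_6^{\rm tip}>0$ by \eq{tip}, so it is positive. From \eq{psi},
\be
v(\theta_Q)=-4\sum_{\theta'=0,\pi}\fp\int_1^\infty dr\;\Omega'\,U=4\sum_{\theta'=0,\pi}\int_1^\infty dr\;\Omega\,\partial_rU .
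\ee
There are no boundary terms, since $U$ vanishes at the tip and $\Omega U={\rm const.}\times r+\cO(1/r)$ has no finite part. The last integrand is non-negative and not identically zero, so $v(\theta_Q)>0$.

\end{document}
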